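\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\hR}{\widehat{R}}

\begin{document}

\title{Alternating Products and the Loop Homology of 1-Stunted Borel Constructions of $C_2$-Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao and Wu decomposed the mod 2 loop homology of the 1-stunted reduced Borel construction of a $C_2$-action whose orbit projection has a section. We give a short proof, by showing that the products $(1+y_1)(1+y_2^{-1})(1+y_3)\cdots$ provide a basis for the group ring of Carlsson's simplicial group. We obtain: i) the decomposition for every such action, as an isomorphism of algebras for an explicit product; ii) an isomorphism of algebras for the plain concatenation product, whenever every component of the orbit space meets the fixed set. The condition in ii) is shown to be necessary.
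\end{abstract}

\section{Introduction}

A simplicial group model turns the homology of a loop space into the homology of a simplicial group ring. One way to decompose this homology is to find a good basis of the ring. In this paper we write down such a basis and deduce the homology decomposition of Gao and Wu \cite[Theorem 1.1]{GW}. Their theorem extends a result of Wu \cite{Wu} on trivial actions, and was later applied by Gao, Tan and Wu \cite{GTW} to compute Poincar\'e series.

We keep the notation of \cite{GW}. Thus $G=\{1,t\}$ is the group of order 2, $X$ is a pointed simplicial $G$-set with fixed set $A$, and $X\rtimes_G W^1_\infty G$ is the 1-stunted reduced Borel construction. Write $Y=X/G$ and regard $A$ as a subset of $Y$. All homology has coefficients in $\F$. Put $Q_0=S^0$ and, for $s\ge1$,
\[
Q_s:=Y^{\wedge s}/\tD_s,\qquad
\tD_s:=\{*\}\cup\{y_1\wedge\cdots\wedge y_s\mid y_i=y_{i+1}\in A\text{ for some }i\}.
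\]

Two kinds of maps relate these simplicial sets. \emph{Concatenation} $Q_s\wedge Q_r\to Q_{s+r}$ induces a product on $\bigoplus_s\rH_*(Q_s)$, written $zz'$. Next, a \emph{multi-index} $\alpha=(\alpha_1,\ldots,\alpha_s)$ of positive integers, with sum $|\alpha|$, gives a map
\[
D_\alpha\colon Q_s\to Q_{|\alpha|}
\]
which repeats the $i$th coordinate $\alpha_i$ times. On the chains or the homology of $Q_s$, let $\delta$ be the sum of the $s$ maps induced by $D_{(2,1,\ldots,1)},\ldots,D_{(1,\ldots,1,2)}$.

\begin{theorem}\label{thm:main}
Suppose that $X\to X/G$ has a simplicial section. Then there is an isomorphism of graded $\F$-algebras
\begin{equation}\label{eq:main}
\rH_*\bigl(\Omega(X\rtimes_G W^1_\infty G)\bigr)\cong\bigoplus_{s=1}^\infty\rH_*\bigl((X/G)^{\wedge s}/\tD_s\bigr),
\end{equation}
where the left side has the Pontryagin product and the right side has the product
\begin{equation}\label{eq:star}
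z\star z':=zz'+s\,z\,\delta(z')\qquad(z\in\rH_*(Q_s)).
\end{equation}
\end{theorem}

No connectivity or finiteness is assumed. The statement in \cite{GW} does not name the product on the right side, but the argument there points to concatenation, which is the leading term of \eqref{eq:star}. The next two results settle that reading completely.

\begin{theorem}\label{thm:concat}
Suppose that $X\to X/G$ has a simplicial section and that every component of $X/G$ meets $A$. Then there is also an isomorphism \eqref{eq:main} of graded $\F$-algebras for the concatenation product.
\end{theorem}

The condition on components holds, for instance, if $X$ is connected or if the action is trivial. It does not appear in \cite{GW}, but it cannot be weakened.

\begin{proposition}\label{prop:sharp}
Suppose that $X\to X/G$ has a simplicial section and that some component of $X/G$ misses $A$. Then, for the concatenation product, the two sides of \eqref{eq:main} are not isomorphic as graded algebras.
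\end{proposition}

As in \cite{GW}, the starting point is Carlsson's model of the loop space. After that we need only direct calculation and the K\"unneth formula. No result of \cite{GW} is used.

Section \ref{sec:prelim} recalls Carlsson's model. Section \ref{sec:basis} contains the two calculations on which everything rests. We deduce Theorem \ref{thm:main} in Section \ref{sec:main} and compare it there with earlier work. Sections \ref{sec:concat} and \ref{sec:sharp} treat Theorem \ref{thm:concat} and Proposition \ref{prop:sharp}.

\section{Preliminaries}\label{sec:prelim}

Let $WG$ be a contractible free simplicial $G$-set. The reduced Borel construction $X\rtimes_GWG$ is obtained from $X\times_GWG$ by collapsing $*\times_GWG$. Coning off the fiber $X$ in it gives $X\rtimes_GW^1_\infty G$.

Carlsson's simplicial group $J=J^G[X]$ is generated in dimension $n$ by the simplices $x\in X_n$, subject to $*=1$ and $x\cdot xt=1$. Carlsson's theorem \cite{Carlsson} identifies the classifying space of $J$ with $X\rtimes_GW^1_\infty G$ up to homotopy. Hence, as Pontryagin algebras,
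\begin{equation}\label{eq:carlsson}
H_*(J)\cong H_*\bigl(\Omega(X\rtimes_GW^1_\infty G)\bigr).
\end{equation}

Fix a section and use it to identify $Y$ with a simplicial subset of $X$. This subset has exactly one simplex from each orbit, so it contains $A$. Eliminating the generators $yt=y^{-1}$ for $y\in Y_n\setminus A_n$ leaves
\begin{equation}\label{eq:pres}
J_n=\langle\, y\in Y_n\mid *=1,\ a^2=1\text{ for }a\in A_n\,\rangle .
\end{equation}
Faces and degeneracies act on these generators as they do in $Y$.

Write $\F(J)$ for the group ring. Write $\F[Q_s]$ for the simplicial vector space spanned by $Q_s$ with the basepoint set to zero, and say that its elements have \emph{length} $s$. Concatenation makes
\[
R:=\bigoplus_{s\ge0}\F[Q_s]\qquad\text{and}\qquad\hR:=\prod_{s\ge0}\F[Q_s]
\]
into simplicial algebras. We denote $y_1\wedge\cdots\wedge y_s$ by $v_{y_1}\cdots v_{y_s}$. Then $R_n$ is the algebra of noncommutative polynomials in the $v_y$, $y\in Y_n$, subject to $v_*=0$ and $v_a^2=0$ for $a\in A_n$, and $\hR_n$ is the corresponding algebra of power series. The operator $\delta$ is the derivation of $R$ with $\delta(v_y)=v_y^2$.

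The homology of a simplicial vector space is taken with respect to the sum of the faces. For a simplicial algebra it is a graded algebra, by the shuffle product. The homology of $\F(J)$ is the Pontryagin algebra $H_*(J)$, while
\[
H_q(R)=\bigoplus_{s\ge0}\rH_q(Q_s)\ \subset\ \prod_{s\ge0}\rH_q(Q_s)=H_q(\hR).
\]

\section{Alternating Products as a Basis of the Group Ring}\label{sec:basis}

In this Section, we define a simplicial linear map from $R$ to $\F(J)$ and show that it is surjective (Lemma \ref{lem:onto}) and injective (Lemma \ref{lem:into}).

\begin{definition}
Let $\Phi\colon R\to\F(J)$ be the linear map with $\Phi(1)=1$ and
\[
\Phi(v_{y_1}v_{y_2}\cdots v_{y_s})=(1+y_1)(1+y_2^{-1})(1+y_3)\cdots\bigl(1+y_s^{(-1)^{s-1}}\bigr).
\]
\end{definition}

If $y_i=*$, then the $i$th factor is zero. If $y_i=y_{i+1}=a\in A$, then two adjacent factors multiply to $(1+a)(1+a^{-1})=a+a^{-1}=0$. So $\Phi$ is well defined, and the formula shows that it is simplicial.

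By \eqref{eq:pres}, inverting each generator $y$ defines an automorphism $\tau$ of $J$, and hence of $\F(J)$, with $\tau^2=1$. For $u,w\in R_n$ with $u$ of length $s$, the definition gives
\begin{equation}\label{eq:twist}
\Phi(uw)=\Phi(u)\cdot\tau^s\Phi(w).
\end{equation}

\begin{lemma}\label{lem:onto}
The map $\Phi$ is surjective, and for $u$ of length $s$ it satisfies
\begin{equation}\label{eq:product}
\Phi(u)\Phi(w)=\Phi\bigl(uw+s\,u\,\delta(w)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We first show, by induction on the length of a monomial $w$, that
\begin{equation}\label{eq:tau}
\Phi(w+\delta w)=\tau\Phi(w).
\end{equation}
This is clear for $w=1$. If it holds for $w$, then \eqref{eq:twist} gives
\begin{align*}
\Phi\bigl(v_yw+\delta(v_yw)\bigr)
&=\Phi\bigl(v_y(w+\delta w)\bigr)+\Phi(v_y^2w)\\
&=(1+y)\Phi(w)+(y+y^{-1})\Phi(w)\\
&=(1+y^{-1})\Phi(w)=\tau\Phi(v_yw).
\end{align*}

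For even $s$, equation \eqref{eq:product} is \eqref{eq:twist}. For odd $s$, it follows from \eqref{eq:twist} with $w+\delta w$ in place of $w$, together with \eqref{eq:tau}. Thus the image of $\Phi$ is a subalgebra, and by \eqref{eq:tau} it is stable under $\tau$. It contains every $y=\Phi(1+v_y)$, hence every $y^{-1}$, hence all of $\F(J)$.
\end{proof}

For injectivity we use the Magnus expansion \cite{Magnus}. In $\hR$, the element $1+v_y$ has inverse $1+v_y+v_y^2+\cdots$. Also $1+v_*=1$ and $(1+v_a)^2=1$ for $a\in A$. By \eqref{eq:pres}, there is a map of simplicial algebras
\[
\mu\colon\F(J)\to\hR,\qquad y\mapsto1+v_y .
\]

\begin{lemma}\label{lem:into}
The composite $\mu\Phi$ is injective, and so is the map it induces in homology.
\end{lemma}

\begin{proof}
We have $\mu(1+y)=v_y$ and $\mu(1+y^{-1})=v_y+v_y^2+\cdots$. Multiplying out gives
\begin{equation}\label{eq:magnus}
\mu\Phi(u)=\sum_\alpha D_\alpha(u)\qquad(u\in\F[Q_s]),
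\end{equation}
summed over the multi-indices $(\alpha_1,\ldots,\alpha_s)$ with $\alpha_i=1$ for all odd $i$. Finitely many terms land in each factor of $\hR$, so the same formula holds in homology. The term with $\alpha=(1,\ldots,1)$ is $u$, and all other terms have greater length. Therefore $\mu\Phi$ preserves the shortest nonzero component of any nonzero element of $R$, and $(\mu\Phi)_*$ does the same on $H_*(R)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:onto} and \ref{lem:into}, $\Phi$ is an isomorphism of simplicial vector spaces. It sends $1$ to $1$ and elements of positive length into the augmentation ideal. So it induces an isomorphism
\[
\bigoplus_{s\ge1}\rH_*(Q_s)\xrightarrow{\ \cong\ }\rH_*(J).
\]
By \eqref{eq:product} and the naturality of the shuffle product, this carries $\star$ to the Pontryagin product. Now apply \eqref{eq:carlsson}.
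\end{proof}

Let us compare this with the argument of \cite{GW}, the only earlier one known to us. Let $I$ be the augmentation ideal of $\F(J)$. Gao and Wu identify $\bigoplus_s I^s/I^{s+1}$ with $R$, using the Magnus expansion. They obtain $\bigcap_sI^s=0$ from Gruenberg's theorem on free products of residually finite $p$-groups and a criterion for the residual nilpotence of augmentation ideals. They then split each $I^s\to I^s/I^{s+1}$ by means of the map of simplicial algebras
\begin{equation}\label{eq:beta}
\beta\colon R\to\F(J),\qquad v_y\mapsto1+y,
\end{equation}
and pass to a limit. The algebra $R$, the map $\beta$ and the use of $\mu$ to detect injectivity are all taken from their paper.

The new ingredient is the alternation of the exponents. It removes the filtration, the residual properties and the limit. It also fills a gap in the limit step \cite[Proposition 4.7]{GW}: the splittings and the trivial intersection only place $\F(J)$ between $R$ and $\hR$, and the image of $\beta$ misses $y^{-1}$ whenever $y\notin A$. For a trivial action, the case of \cite{Wu}, this issue does not arise, since then $\Phi=\beta$ and $\delta=0$.

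The formula for $\Phi$ was suggested by the classical description of a free group as the even subgroup of a free product of groups of order 2. In the same way, $J_n$ is the even subgroup of the right-angled Coxeter group $J_n\rtimes C_2$ generated by the involutions $y\tau$, and $\Phi(v_{y_1}\cdots v_{y_s})\tau^s=(\tau+y_1\tau)\cdots(\tau+y_s\tau)$. For the mod 2 Magnus expansion of such Coxeter groups, see \cite{VR}.

\section{Proof of Theorem \ref{thm:concat}}\label{sec:concat}

In this Section, every component of $Y$ meets $A$. Equivalently, $Y/A$ is connected. The point of this hypothesis is that the series \eqref{eq:magnus} becomes finite in homology.

\begin{lemma}\label{lem:finite}
If $\alpha_i\ge2q+2$ for some $i$, then $D_\alpha$ induces the zero map on $\rH_q(Q_s)$.
\end{lemma}

\begin{proof}
Write $\alpha_i=e_0+\cdots+e_q$ with every $e_j\ge2$. Then $D_\alpha$ factors as
\[
Q_s\longrightarrow Q_{i-1}\wedge(Y/A)^{\wedge(q+1)}\wedge Q_{s-i}\longrightarrow Q_{|\alpha|}.
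\]
The first map repeats the $i$th coordinate $q+1$ times. It is well defined because a pair $y_l=y_{l+1}\in A$ either lies in one of the outer factors or forces $y_i\in A$. The second map repeats the middle coordinates $e_0,\ldots,e_q$ times, repeats the outer coordinates as prescribed by $\alpha$, and concatenates. It is well defined because $e_j\ge2$, so that a middle coordinate in $A$ yields the basepoint. Since $\rH_0(Y/A)=0$, the K\"unneth formula shows that $\rH_q$ of the middle space vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concat}]
The algebra map $\beta$ of \eqref{eq:beta} is well defined, because $1+*=0$ and $(1+a)^2=0$ in $\F(J)$. We show that $\beta_*$ is bijective. Consider
\[
H_q(R)\xrightarrow{\ \beta_*\ }H_q(J)\xrightarrow{\ \mu_*\ }H_q(\hR).
\]
Since $\Phi_*$ is bijective, $\mu_*$ is injective by Lemma \ref{lem:into} and has the same image as $(\mu\Phi)_*$. By Lemma \ref{lem:finite}, only finitely many terms of \eqref{eq:magnus} are nonzero on $\rH_q(Q_s)$. So this image lies in the direct sum $H_q(R)$, and $\mu_*$ is an injection $H_q(J)\to H_q(R)$. Now $\mu\beta$ is the inclusion $R\subset\hR$, so $\mu_*\beta_*$ is the identity of $H_q(R)$. Hence $\mu_*$ and $\beta_*$ are mutually inverse.

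Thus $\beta_*$ is an isomorphism of algebras for the concatenation product. Like $\Phi$, the map $\beta$ sends $1$ to $1$ and elements of positive length into the augmentation ideal. Restricting to positive length and applying \eqref{eq:carlsson} gives the result.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $Z$ be a component of $Y$ that misses $A$. Sending $v_y$ to $1$ for $y\in Z$ and to $0$ otherwise defines a map from $R$ to the constant simplicial algebra $\F$. This map is nonzero on $\rH_0(Q_1)$. So the degree zero part of the right side of \eqref{eq:main}, with concatenation, has a nonzero algebra homomorphism to $\F$.

The degree zero part of the left side is the augmentation ideal of $\F(\pi_0J)$. Any algebra homomorphism from it to $\F$ extends to a unital homomorphism on $\F(\pi_0J)$. The extension sends every group element to $1$, the only unit of $\F$, and therefore vanishes on the augmentation ideal. So the two algebras are not isomorphic.
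\end{proof}

\begin{example}
Let $X=\{*,b,bt\}$ be discrete with one free orbit. Then $J$ is infinite cyclic, $\F(J)$ is the Laurent polynomial ring in $b$, and $R$ is the polynomial ring in $v=v_b$. These rings are not isomorphic. Nevertheless $\Phi$ carries $1,v,v^2,v^3,\ldots$ to the basis
\[
1,\qquad1+b,\qquad b^{-1}+b,\qquad b^{-1}+1+b+b^2,\qquad\ldots
\]
of the Laurent polynomials, and it carries $v\star v=v^2+v^3$ to $(1+b)^2$, as Theorem \ref{thm:main} requires.
\end{example}

\end{document}
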